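\documentclass[amssymb,prl,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Heralding single photons below the linear-noise floor of a near-visible silicon nitride source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that noise growing linearly with pump power sets no floor on the purity of single photons heralded from a silicon nitride ring. A source with coincidence-to-accidental ratio $C$ conventionally gives $g^{(2)}\simeq4/C$, whereas beam splitters, a weak laser and $k$ click detectors give $37.5/C^{2}$ for $k=3$ and $O(k^{5/2}C^{-(k+1)/2})$ for every odd $k$, at any fixed $C>1$ and any loss. We prove that no linear-optical circuit with photon counting has a better exponent, and we herald photon pairs with unbounded coincidence-to-accidental ratio by the same method. The price is a rate that falls steeply with $k$.
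\end{abstract}

\maketitle

Spontaneous four wave mixing in silicon nitride (SiN) rings produces photons that silicon detectors can count at room temperature. Cernansky, Martini and Politi demonstrated a CMOS compatible source of this kind near 785~nm, and attributed the limit on its coincidence-to-accidental ratio ($CAR$) to Raman photons \cite{Cernansky}. The best near-visible SiN results that we know of are those of Luo \emph{et al.}, with $CAR=1061$ and a heralded autocorrelation $g^{(2)}=0.0041$ \cite{Luo}. The most recent device is limited to $CAR\simeq2.4$ by light from the pump laser \cite{Sanna}. Raman scattering, luminescence and laser background are all linear in pump power, so their accidental coincidences are quadratic, like the true ones. Attenuating the pump therefore leaves a floor \cite{Lin}. The usual remedies, such as cooling or large detuning, address one noise mechanism at a time \cite{Helt}.

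Photon subtraction acts instead on the light that has already been emitted. Combined with displacements, it turns pure squeezed vacuum into squeezed superpositions of Fock states, from which a second squeezer can remove the squeezing \cite{Fiurasek05}. A noisy squeezed state is equivalent to a pure one followed by loss, and subtraction cannot undo that loss \cite{Fiurasek25}. Displacement alone gives antibunching, but only down to a floor set by the impurity of the state \cite{Lemonde}. In this Letter we build on these ideas to remove the floor on $g^{(2)}$ at unchanged pump power, with no second squeezer and no ancilla photons. Our contributions are an explicit circuit with closed-form statistics and a lower bound, valid for all linear-optical circuits with photon counting, that matches its exponent. All numbers below are evaluated from the formulas; no experiment or simulation is reported.

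We use the three resonances of Ref.~\cite{Cernansky} with their roles exchanged. The outer two are pumped, and pairs appear in the central one, as recently demonstrated in SiN \cite{Pacher}. Our one assumption is that the collected light is a single mode $a$ in a zero-mean Gaussian state, with
\begin{equation}
n=\langle a^\dagger a\rangle,\quad m=\langle a^2\rangle>0,\quad \sigma=\frac{n}{m},\quad C=\frac{1}{\sigma^{2}}.
\end{equation}
The origin of the noise in $n$ is irrelevant. A resonance is a single oscillator, so the light that leaves it after the pump pulses have decayed occupies one temporal mode, Raman photons included. Light outside this mode, such as slow luminescence, must be filtered separately.

Here $C$ is the single-mode $CAR$, and loss does not change it. For a nondegenerate source the same quantity is $|\langle a_sa_i\rangle|^2/n_sn_i$, and Wick's theorem gives, for conventional heralding with an inefficient detector,
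\begin{equation}
g^{(2)}_{\rm conv}=\frac{4C+2}{(C+1)^2}\simeq\frac{4}{C}.
\label{conv}
\end{equation}
Exchanging the resonances costs nothing at lowest order. Let $\chi$ be the Kerr coupling, and $\Gamma_S,\Gamma_A$ the Stokes and anti-Stokes noise rates per pump photon. Pumps of $N_1$ and $N_2$ photons acting for a short time $T$ give $m=2\chi\sqrt{N_1N_2}\,T$ and $n=(\Gamma_SN_1+\Gamma_AN_2)T$. At $\Gamma_SN_1=\Gamma_AN_2$ this yields $C=\chi^2/\Gamma_S\Gamma_A$, as for a single pump.

If $C\le1$ the state is a mixture of coherent states. It remains one under linear optics and heralding, so $g^{(2)}\ge1$. From now on $C>1$. The state is then a squeezed vacuum with $\tanh r=\sigma$, attenuated by the transmission \cite{Fiurasek25}
\begin{equation}
E=\frac{m^2-n^2}{n}=m\,\frac{1-\sigma^2}{\sigma}.
\label{E}
\end{equation}
We define $\sigma_0=\sigma(1-E)$, so that $n=\sigma_0m+m^2-n^2$. At low gain $m$ is proportional to the pump power. The term $\sigma_0m$ is thus the linear noise, and $C_0=\sigma_0^{-2}$ is the plateau that $C$ approaches as the power is lowered.

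The circuit has three parts. (a) A beam splitter taps a fraction $\tau$ of the light and transmits the rest to the output. (b) The tapped light is divided equally among $k$ ports, and each is displaced by a weak mode-matched laser pulse whose phase is locked to the pumps. (c) Each port ends on a click detector of efficiency $\eta$, and a $k$-fold coincidence is the herald. Inside normally ordered averages the detected modes are
\begin{equation}
d_i=\sqrt{\frac{\eta\tau m}{k}}\,(x-x_i),\qquad x=\frac{a}{\sqrt m},
\end{equation}
where the numbers $x_i$ are set by the displacements.

Let $f(x)=\prod_i(x-x_i)$. For a weak tap, the $r$th factorial moment of the heralded output is $[(1-\tau)m]^rF_r/F_0$, where
\begin{equation}
F_r=\|x^rf\|^2,\qquad \|h\|^2=\langle h(x)^\dagger h(x)\rangle .
\end{equation}
Hence $g^{(2)}=F_0F_2/F_1^2$. The Gaussian state satisfies $\langle e^{ux^\dagger-u^2/2}e^{vx-v^2/2}\rangle=e^{\sigma uv}$. Expanding in $u$ and $v$ shows that the Hermite polynomials ${\rm He}_l$ are orthogonal, with
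\begin{equation}
\|{\rm He}_l\|^2=l!\,\sigma^{l}.
\label{hermite}
\end{equation}
Each Hermite order costs one power of the noise. We therefore choose $f$ so that $x^2f$ contains only high orders, while $xf$ keeps a constant term.

It is convenient to rescale the polynomials as
\begin{equation}
e_l=\frac{{\rm He}_{2l}}{(-2)^ll!},\qquad o_l=\frac{{\rm He}_{2l+1}}{(-2)^ll!}.
\end{equation}
Their squared norms are $v_l\sigma^{2l}$ and $u_l\sigma^{2l+1}$, where $v_l=4^{-l}\binom{2l}{l}$ and $u_l=(2l+1)v_l$. We will use $\sum v_lz^l=(1-z)^{-1/2}$, $\sum u_lz^l=(1-z)^{-3/2}$ and $u_l\le\sqrt{2l+1}$. With $o_{-1}=0$, the Hermite recurrence reads
\begin{align}
xe_l&=o_l-o_{l-1},\label{rec1}\\
xo_l&=(2l+1)e_l-(2l+2)e_{l+1}.\label{rec2}
\end{align}
For $k=2j+1$ we take
\begin{equation}
f=A_j\sum_{l=0}^{j}o_l=A_j\,xL_j^{(3/2)}(x^2/2),
\label{design}
\end{equation}
where $A_j=(-2)^jj!$ and $L_j^{(3/2)}$ is a Laguerre polynomial. Its zeros are real and independent of the noise level, with $\sum x_i=0$ and $\sum x_i^2=(k-1)(k+2)$. The recurrences telescope:
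\begin{align}
xf/A_j&=\sum_{l=0}^{j}e_l-(k+1)e_{j+1},\\
x^2f/A_j&=(k+2)o_j-(k+1)o_{j+1}.
\end{align}
Using Eq.~(\ref{hermite}) and $u_{j+1}=u_j(k+2)/(k+1)$, we obtain exactly
\begin{align}
F_0/A_j^2&=\sigma\sum_{l=0}^{j}u_l\sigma^{2l},\label{F0}\\
F_1/A_j^2&=\sum_{l=0}^{j}v_l\sigma^{2l}+(k+1)^2v_{j+1}\sigma^{k+1},\label{F1}\\
F_2/A_j^2&=(k+2)u_j\left[k+2+(k+1)\sigma^2\right]\sigma^{k}.\label{F2}
\end{align}
The first expression is at most $\sigma(1-\sigma^2)^{-3/2}$, and the second is at least one. The heralded autocorrelation $g_k$ therefore obeys
\begin{equation}
g_k\le\frac{2(k+2)^{5/2}}{(1-C^{-1})^{3/2}}\;C^{-(k+1)/2}.
\label{upper}
\end{equation}
It tends to zero for every $C>1$, so the threshold $C=1$ is sharp.

The suppression does not sacrifice heralding efficiency. As $k\to\infty$, Eqs.~(\ref{E}), (\ref{F0}) and (\ref{F1}) give $mF_1/F_0\to E$. For a weak tap the output thus tends to one photon with probability $E$, and vacuum otherwise. This is optimal. Berry and Lvovsky proved that if every input has passed through a transmission of at most $E$, then no mixture of zero and one photon heralded by linear optics has a one-photon probability above $E$ \cite{Berry}.

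A finite tap and detectors without number resolution can be treated rigorously. For photon numbers $I_i=d_i^\dagger d_i$, the indicator $\Theta$ that all detectors click satisfies
\begin{equation}
\Big[1-\tfrac12\sum_i(I_i-1)\Big]\prod_iI_i\le\Theta\le\prod_iI_i .
\label{click}
\end{equation}
All three members vanish if some $I_i=0$. Otherwise the left inequality follows from $\prod_i I_i^{-1}\ge1-\sum_i(I_i-1)/I_i$. We multiply by the $r$th factorial power of the output photon number and average, using $\sum_i\|(x-x_i)x^rf\|^2=kF_{r+1}+F_r\sum_ix_i^2$. The result lies between $1-\delta_r$ and $1$ times $(\eta\tau m/k)^k[(1-\tau)m]^rF_r$, where
\begin{equation}
\delta_r=\frac{\eta\tau m}{2}\left[\frac{F_{r+1}}{F_r}+\frac{(k-1)(k+2)}{k}\right].
\end{equation}
For $\delta_1<1$, the autocorrelation and the herald probability per pulse are then bounded by
\begin{align}
g^{(2)}&\le g_k/(1-\delta_1)^2,\label{real}\\
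p_h&\ge(1-\delta_0)\,(\eta\tau m/k)^kF_0 .\label{rate}
\end{align}
Poor detectors reduce the rate but do not spoil the purity. If $\frac12$ is replaced by $1$, Eq.~(\ref{click}) also holds for the event that every detector receives exactly one photon, so that event has the same weak-tap limit.

The first useful case is $k=3$, with displacements $x_i=0,\pm\sqrt5$:
\begin{equation}
g_3=\frac{(4\sigma+6\sigma^3)(150\sigma^3+120\sigma^5)}{(4+2\sigma^2+24\sigma^4)^2}\simeq\frac{37.5}{C^2}.
\end{equation}
Table~\ref{tab} compares it with conventional heralding. At $C=1000$, close to the $CAR$ of Ref.~\cite{Luo}, three clicks lower $g^{(2)}$ about a hundredfold. Very noisy sources need more clicks. At $C=4$, fifteen bring $g^{(2)}$ from $0.72$ to $0.02$.

\begin{table}[b]
\caption{Heralded $g^{(2)}$ from Eq.~(\ref{conv}) and, for a weak tap, from Eqs.~(\ref{F0})--(\ref{F2}).}
\label{tab}
\begin{ruledtabular}
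\begin{tabular}{cccc}
$C$ & conventional & $k=3$ & $k=5$\\ \hline
25 & $0.15$ & $0.062$ & $6.2\times10^{-3}$\\
100 & $0.039$ & $3.8\times10^{-3}$ & $9.3\times10^{-5}$\\
1000 & $4.0\times10^{-3}$ & $3.8\times10^{-5}$ & $9.2\times10^{-8}$
\end{tabular}
\end{ruledtabular}
\end{table}

As an example take $C=100$, $m=0.05$, $\tau=1/2$ and the detector efficiency $\eta=0.65$ of Ref.~\cite{Cernansky}. With lossless extraction from the ring, this source has $C_0\simeq390$, so Eq.~(\ref{conv}) stays above $0.010$ however weak the pump. Equations~(\ref{real}) and (\ref{rate}) guarantee $g^{(2)}\le0.0041$ and $p_h\ge5.7\times10^{-8}$. This is about 30 heralds per second at 500~MHz, each delivering a photon with probability near $0.25$. At $C=1000$ and the same $E$, the rate drops to about $0.3$ per second.

Equation~(\ref{hermite}) also gives the tolerances of this example, in which $F_2=0.151$. For displacements $0,\pm\sqrt y$,
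\begin{equation}
F_2=9(5-y)^2\sigma+6(10-y)^2\sigma^3+120\sigma^5,
\end{equation}
so a 2\% error in the reference power changes $F_2$ by at most about 10\%. A dark count probability $p_d$ per gate adds, to first order, $p_d(3/\eta\tau m)\sum_i\|x^2f/(x-x_i)\|^2$. This is below 1\% of $F_2$ for $p_d=2\times10^{-7}$. The strictest requirement is mode matching. An unmatched fraction $\epsilon$ of the reference power acts as dark counts and adds $143\,\epsilon$, so $\epsilon$ should stay below $10^{-3}$.

The same circuit can raise the $CAR$ itself. We take $k=2j\ge2$ detectors and, up to normalization,
\begin{equation}
xf=o_j+t\sum_{l<j}o_l,\qquad t^2=\sigma^{j-1}.
\end{equation}
Equations~(\ref{rec1}) and (\ref{rec2}) give
\begin{align}
f&=\sum_{l\le j}[1+t(j-l)]\,e_l,\nonumber\\
x^2f&=t\sum_{l<j}e_l+(2j+1-2jt)e_j-(2j+2)e_{j+1},\nonumber\\
x^3f&=-(2j+1)(1-t)o_{j-1}\nonumber\\
&\quad+(4j+3-2jt)o_j-(2j+2)o_{j+1}.
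\end{align}
Thus $F_0\ge1$, $F_2\ge\sigma^{j-1}$ and $F_3=O(j^{5/2}\sigma^{2j-1})$, while $F_1\le\sigma^j\sum_lu_l\sigma^l=\sigma^j(1-\sigma)^{-3/2}$. For a weak tap, the heralded light divided on a beam splitter has a ratio of all coincidences to accidental ones
\begin{equation}
\frac{F_0F_2}{F_1^2}\ge\big(1-C^{-1/2}\big)^3\,C^{(k+2)/4}.
\end{equation}
These coincidences are true pairs. The normally ordered moments of the output are those of a pure state, namely $f$ applied to squeezed vacuum, followed by the loss $E$. Since $f$ is even, that state contains only even photon numbers. Terms with four or more photons therefore supply at most a fraction $mF_3/(2EF_2)=O(j^{5/2}\sigma^{j+1})$ of the coincidences.

We now show that the exponent in Eq.~(\ref{upper}) is optimal. Consider any finite number of independent source modes, with $\sigma_l(1-E_l)\ge\sigma_0>0$ for each. They may come from different rings or pulses, pumped at different powers. A nondegenerate source with equal noise in both arms counts as two such modes. Allow any passive circuit, coherent beams, feed-forward, and photon counters of any efficiency. We claim that if the herald involves at most $k$ detected photons, then every output mode has
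\begin{equation}
g^{(2)}\ge\frac{\sigma_0^{\,k+3}}{8k+13}.
\label{lower}
\end{equation}

To prove this, fix one record of counts $k_i$, with $\sum k_i\le k$. This also fixes the settings of an adaptive circuit. Let $G_r$ be the probability of the record times the $r$th factorial moment of the output. It suffices to prove $G_0G_2\ge\beta G_1^2$, with $\beta$ the right side of Eq.~(\ref{lower}). By the Cauchy--Schwarz inequality, this relation survives summation over records. Dark counts only produce such sums.

We first remove the effect of detectors that stay silent. Represent the sources by pure squeezed modes $c_l$ in the state $|S\rangle\propto\exp(\frac12\sum_l\sigma_lc_l^{\dagger2})|0\rangle$, followed by losses $E_l$. In normally ordered averages, the detected modes $d_i$ and the output mode $s$ are affine functions of the $c_l$, and
\begin{equation}
G_r=\Big\langle :\!s^{\dagger r}s^r\prod_i\frac{(d_i^\dagger d_i)^{k_i}}{k_i!}e^{-d_i^\dagger d_i}\!:\Big\rangle .
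\end{equation}
Write $\sum_id_i^\dagger d_i=c^\dagger Kc+\gamma^\dagger c+c^\dagger\gamma+{\rm const}$. Passivity gives $0\le K\le\mathsf E={\rm diag}(E_l)<1$. Put $M=(1-K)^{1/2}$, and let $\hat M$ map each vector $e^{\alpha\cdot c^\dagger}|0\rangle$ to $e^{(M\alpha)\cdot c^\dagger}|0\rangle$. The normally ordered exponential is proportional to $W^\dagger W$, with $W=\hat Me^{-\gamma^\dagger c}$. Since $Wc=M^{-1}cW$, we find, up to a factor independent of $r$,
\begin{equation}
G_r=\|s'^{\,r}\psi\|^2,\qquad \psi=\prod_id_i'^{\,k_i}\,W|S\rangle,
\end{equation}
where $s'$ and $d_i'$ are again affine in the $c_l$. From here on $\|\cdot\|$ is the Hilbert space norm.

The vector $W|S\rangle$ is a displaced squeezed state whose exponent has the quadratic part $\frac12c^\dagger\cdot Bc^\dagger$, with $B=M\,{\rm diag}(\sigma_l)M^T$ and $\|B\|<1$. The matrix $M'=M(1-\mathsf E)^{-1/2}$ satisfies $M'^\dagger M'\ge1$, and $B=M'\,{\rm diag}[\sigma_l(1-E_l)]\,M'^T$. All singular values $\lambda_l$ of $B$ therefore lie in $[\sigma_0,1)$. After a passive change of modes that diagonalizes $B$,
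\begin{equation}
c_l=b_l\cosh r_l+b_l^\dagger\sinh r_l+{\rm const},
\end{equation}
with $\tanh r_l=\lambda_l$ and $b_lW|S\rangle=0$. Hence $\psi$ contains at most $k$ quanta of the modes $b_l$.

If $s'$ is a constant, then $G_0G_2=G_1^2$ and we are done. Otherwise rescale it to $s'=\sum_lw_lc_l+{\rm const}$ with $\sum_l|w_l|^2=1$, which leaves the claim unchanged. With $D=\prod_l\lambda_l^{b_l^\dagger b_l/2}$,
\begin{equation}
X=D^{-1}s'D=\sum_lw_l\sqrt{\cosh r_l\sinh r_l}\,(b_l+b_l^\dagger)+{\rm const}.
\end{equation}
The Hermitian and anti-Hermitian parts of $X$ commute, and $\sum_l|w_l|^2\cosh r_l\sinh r_l\ge\sigma_0$. Up to a factor $i$, one of these parts is therefore $\kappa(q+q_0)$, where $\kappa^2\ge\sigma_0/2$, $q_0$ is real, and $q=b+b^\dagger$ for a normalized real combination $b$ of the $b_l$.

Let $p=i(b^\dagger-b)$, and let $\phi$ contain at most $k+1$ quanta. The uncertainty relation gives $\|(q+q_0)\phi\|\,\|p\phi\|\ge\|\phi\|^2$. Also $\|p\phi\|^2\le(4k+6)\|\phi\|^2$, because $p^2\le q^2+p^2=4b^\dagger b+2$. Together they yield
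\begin{equation}
\|X\phi\|^2\ge\frac{\sigma_0}{8k+12}\|\phi\|^2 .
\end{equation}
We apply this to $\phi=D^{-1}s'\psi$, for which $s'^2\psi=DX\phi$. On vectors with at most $k+2$ quanta, $\sigma_0^{(k+2)/2}\le D\le1$. Therefore, unless $G_1=0$ and the claim is trivial,
\begin{equation}
\rho\equiv\frac{G_2}{G_1}\ge\frac{\sigma_0^{\,k+3}}{8k+12}.
\end{equation}
Finally, $[s',s'^\dagger]=1$ and the variance of $s'^\dagger s'$ is nonnegative, so $G_1/G_0\le1+\rho$. It follows that $G_0G_2/G_1^2\ge\rho/(1+\rho)\ge\beta$, which proves Eq.~(\ref{lower}).

At low pump power $C\to C_0$. Equations~(\ref{upper}) and (\ref{lower}) then show that the lowest autocorrelation available with $k$ detected photons satisfies
\begin{equation}
\lim_{k\to\infty}\big[g^{(2)}_{\min}(k)\big]^{1/k}=C_0^{-1/2},
\end{equation}
where for even $k$ we use the circuit with $k-1$ detectors. At fixed $k$ the two bounds differ by a factor of order $C_0$ times a power of $k$, and we have not closed this gap.

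In conclusion, the linear noise of a near-visible SiN ring fixes the number of heralding photons needed to reach a given purity, $(2+o(1))\ln(1/g^{(2)})/\ln C_0$, and leaves the purity itself unlimited. The result holds for single-mode Gaussian noise of any origin, and it needs only laser light, passive optics and silicon click detectors. It does not improve brightness. The three-click circuit runs at the low rates typical of four-photon experiments, and larger circuits are at present of conceptual interest only. Whether multiplexing can recover a useful part of this rate remains open.

\section*{Funding Information}
None.

\section*{Acknowledgments}
The use of displaced photon subtraction comes from Ref.~\cite{Fiurasek05}. The description of noise as loss, and the displacement of the tapped beam, follow Ref.~\cite{Fiurasek25}.

\end{document}
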